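\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathscr{S}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[A short proof of the uniqueness of Busemann functions]
{A short proof of the uniqueness of hyperbolic Busemann functions
in the Newtonian $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
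Maderna and Venturelli proved that two hyperbolic geodesic rays of the
$N$-body problem have the same Busemann function, up to a constant, exactly
when they have the same limit shape. We give an elementary and self-contained
proof. If the limit shapes agree, the tails of the rays can be exchanged along
straight segments at an arbitrarily small cost, by the parallelogram law. The
converse comes from a convexity inequality for the potential. We also recover
the uniqueness of hyperbolic viscosity solutions, the eventual minimality of
hyperbolic motions and the generic uniqueness of rays, and we show that every
hyperbolic viscosity solution is a Busemann function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the geometry at infinity of the Newtonian $N$-body problem
at positive energy. We begin by fixing the notation. The bodies have masses
$m_1,\dots,m_N>0$ and move in a Euclidean space $E$ of dimension at least
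two, whose norm is written $|\cdot|$. On the space $E^N$ of configurations
$x=(r_1,\dots,r_N)$ we use the mass inner product, with norm
$\norm{x}^2=\sum_i m_i|r_i|^2$. The potential
\[
U(x)=\sum_{i<j}\frac{m_im_j}{|r_i-r_j|}\in(0,+\infty]
\]
is finite and smooth on the open set $\Omega$ of collision-free
configurations. A \emph{motion} is a solution of $\ddot x=\nabla U(x)$, and
its energy is the constant value of
$H(x,\dot x)=\frac12\norm{\dot x}^2-U(x)$. For $h>0$, the action of an
absolutely continuous curve $\eta$ is
\[
\calA_{L+h}(\eta)=\int\big(L(\eta,\dot\eta)+h\big)\,dt,
\qquad L(x,v)=\tfrac12\norm{v}^2+U(x).
\]

\begin{definition}[Jacobi-Maupertuis distance]
We write $\phi_h(x,y)$ for the infimum of $\calA_{L+h}$ over the absolutely
continuous curves of arbitrary duration that join $x$ to $y$.
\end{definition}

The function $\phi_h$ is a finite distance on $E^N$, see \cite{MV20}. This is
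the only fact that the proofs of the three theorems below take from the
literature. For all $x,y\in E^N$ and $s>0$ we have
\begin{equation}\label{eq:segment}
\sqrt{2h}\,\norm{y-x}\;\leq\;\phi_h(x,y)\;\leq\;
\frac{\norm{y-x}^2}{2s}+hs+s\sup_{[x,y]}U .
\end{equation}
The first inequality holds because $L(x,v)+h\geq\sqrt{2h}\,\norm{v}$. For the
second, run through the segment $[x,y]$ at constant speed in time $s$.

\subsection{Hyperbolic motions}

A motion $\gamma$ is \emph{hyperbolic} if $\gamma(t)=ta+o(t)$ as
$t\to+\infty$ for some $a\in\Omega$, called its \emph{limit shape}. Its energy
is then $h=\frac12\norm{a}^2$. The asymptotic behaviour of these motions was
described by Chazy \cite{Cha}. The small part of his description that we need
is proved in Lemma \ref{lem:asymp}. For a curve $\gamma$ defined on
$[t_0,+\infty)$ we put
\[
\ell(t)=\calA_{L+h}(\gamma|_{[t_0,t]}).
\]

\subsection{Geodesic rays and Busemann functions}

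\begin{definition}[Rays and their Busemann functions]
An absolutely continuous curve $\gamma:[t_0,+\infty)\to E^N$ is a
\emph{hyperbolic geodesic ray} of energy $h$ if it is a hyperbolic motion of
energy $h$ for $t>t_0$, and $\phi_h(\gamma(t_0),\gamma(t))=\ell(t)$ for every
$t>t_0$. Its \emph{Busemann function} is
\begin{equation}\label{eq:busemann}
b_\gamma(x)=\lim_{t\to+\infty}\big(\phi_h(x,\gamma(t))-\ell(t)\big)
=\inf_{t\geq t_0}\big(\phi_h(x,\gamma(t))-\ell(t)\big).
\end{equation}
\end{definition}

By the triangle inequality, the expression in parentheses is nonincreasing in
$t$ and at least $-\phi_h(x,\gamma(t_0))$, so the definition makes sense. The
function $b_\gamma$ is $1$-Lipschitz for $\phi_h$, and
$b_\gamma(\gamma(t))=-\ell(t)$. Removing an initial arc from $\gamma$ changes
$b_\gamma$ by a constant.

At zero energy, Busemann functions of the $N$-body problem were studied by
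Percino and S\'anchez-Morgado \cite{PS}. At positive energy, Maderna and
Venturelli \cite{MV20} constructed hyperbolic geodesic rays with any initial
configuration and any limit shape. Other constructions are due to Liu, Yan and
Zhou \cite{LYZ} and to Polimeni and Terracini \cite{PT}, and the regularity of
the associated solutions of the Hamilton-Jacobi equation is analysed in
\cite{BPT}. Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Maderna and Venturelli \cite{MV24}]\label{thm:busemann}
Let $\gamma_1,\gamma_2$ be hyperbolic geodesic rays of energy $h>0$, with
limit shapes $a_1,a_2$. Each of these conditions implies the other three:
\begin{enumerate}
\item $\norm{\gamma_1(t)-\gamma_2(t)}$ is bounded;
\item $\phi_h(\gamma_1(t),\gamma_2(t))$ is bounded;
\item $a_1=a_2$;
\item $b_{\gamma_1}-b_{\gamma_2}$ is constant on $E^N$.
\end{enumerate}
\end{theorem}

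Thus $b_a=b_\gamma-b_\gamma(0)$ depends only on the limit shape $a$ of the ray
$\gamma$. The second main result of \cite{MV24} will come from the same
estimates.

\begin{theorem}[Maderna and Venturelli \cite{MV24}]\label{thm:tail}
Let $\gamma:[t_0,+\infty)\to\Omega$ be a hyperbolic motion with limit shape
$a$. For some $t_1>t_0$, the tail $\gamma|_{[t_1,+\infty)}$ is a hyperbolic
geodesic ray, and at each point $\gamma(t)$ of this tail $b_a$ is
differentiable, with $\nabla b_a(\gamma(t))=-\dot\gamma(t)$.
\end{theorem}

In \cite{MV24} both results are derived from a uniqueness theorem for motions
and rays in a truncated cone. That route goes through the growth of Jacobi
fields, the $C^1$ regularity of the limit shape map, an implicit function
argument and a confinement estimate for minimizers. It also uses a
differentiability criterion for viscosity solutions, Marchal's theorem, and
the description of calibrating curves in \cite{MV20}. None of this is needed
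here, and we do not even use the existence of minimizers. The theorem of the
cone itself, which carries further information, is neither used nor reproved.

For (3)$\Rightarrow$(4) we pass from each ray to the other along a straight
segment of duration $s$. Far from the origin the metric is almost flat, so the
two crossings together cost only $O(1/s)$. The underlying metric principle is
known: rays between which one can switch at vanishing cost have the same
Busemann function. It is expressed by the detour cost of Akian, Gaubert and
Walsh \cite{AGW}, see also \cite[Section 3]{LW}. A related statement for
Ptolemy spaces is due to Foertsch and Schroeder \cite[Proposition 4.1]{FS},
and Yang and Zhang \cite{YZ} glue parabolic rays at infinity in order to
compare their renormalized actions. Our contribution is the observation that
for hyperbolic rays the cost is controlled by \eqref{eq:segment} alone.

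For (4)$\Rightarrow$(3) and Theorem \ref{thm:tail} we bound the action from
below (Proposition \ref{prop:lower}). This computation belongs to the method
of the renormalized action, with its Hardy-type inequalities, of Polimeni and
Terracini \cite{PT}. The closest precedent is the work of Wu
\cite[Lemma 2.3 and Theorem 6]{Wu}, who deduces eventual minimality, for a
much larger class of expansive motions, from a global quadratic lower bound
for the potential. We claim no novelty for that step. What we add is to let
the initial point of the competing curve be arbitrary, which turns the
estimate into a global lower bound for the Busemann function.

\section{Hyperbolic viscosity solutions}

Theorem \ref{thm:busemann} has a counterpart for the Hamilton-Jacobi equation
$H(x,\nabla u)=h$. A function $u:E^N\to\R$ is \emph{dominated} if
$u(y)-u(x)\leq\phi_h(x,y)$ for all $x,y$. An absolutely continuous curve
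$\sigma$ \emph{calibrates} $u$ if
$u(\sigma(t'))-u(\sigma(t))=\calA_{L+h}(\sigma|_{[t,t']})$ whenever $t<t'$.

\begin{definition}[Hyperbolic viscosity solutions \cite{MV24}]
Let $a\in\Omega$ and $h=\frac12\norm{a}^2$. The set $\calS_a$ consists of the
continuous dominated functions $u$ such that every $x\in E^N$ is the endpoint
$\sigma(0)$ of a calibrating curve $\sigma:(-\infty,0]\to E^N$, and such that
for all these curves $t\mapsto\sigma(-t)$ is, for $t>0$, a hyperbolic motion
with limit shape $a$.
\end{definition}

\begin{theorem}[Maderna and Venturelli \cite{MV24}]\label{thm:viscosity}
Every $u\in\calS_a$ differs from $b_a$ by a constant. In particular, any two
elements of $\calS_a$ differ by a constant.
\end{theorem}

In \cite{MV24} this uniqueness is proved first and Theorem \ref{thm:busemann}
is deduced from it. We go in the opposite direction.

\section{Proof of the main theorems and some consequences}

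\subsection{Two estimates along hyperbolic motions}

The first estimate is classical.

\begin{lemma}\label{lem:asymp}
Let $\gamma$ be a hyperbolic motion with limit shape $a$ and energy $h$. As
$t\to+\infty$ we have $\dot\gamma(t)\to a$ and
$\dot\ell(t)\to\norm{a}^2=2h$. If $\gamma_1,\gamma_2$ are hyperbolic motions
with the same limit shape, then $\gamma_2(t)-\gamma_1(t)$ has a limit.
\end{lemma}

\begin{proof}
By homogeneity, $\ddot\gamma=t^{-2}\nabla U(\gamma/t)=O(t^{-2})$. So
$\dot\gamma$ has a limit, which must be $a$, and
\[
\dot\gamma=a+O(1/t),\qquad \gamma=ta+O(\log t).
\]
Since $U(\gamma)\to0$, we get $2h=\norm{a}^2$ and
$\dot\ell=L(\gamma,\dot\gamma)+h\to2h$. Now let $z=\gamma_2-\gamma_1$, so that
$z=O(\log t)$ and $\dot z\to0$. As $\nabla U$ is Lipschitz near $a$,
\[
\ddot z=t^{-2}\big(\nabla U(\gamma_2/t)-\nabla U(\gamma_1/t)\big)
=O(t^{-3}\log t).
\]
Hence $\dot z=O(t^{-2}\log t)$, which is integrable at infinity.
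\end{proof}

In particular $\ell(t)=2ht+o(t)$, and for every fixed $\theta\in\R$
\begin{equation}\label{eq:shift}
\gamma(t+\theta)-\gamma(t)\to\theta a,\qquad
\ell(t+\theta)-\ell(t)\to2h\theta\qquad\text{as }t\to+\infty.
\end{equation}

The second estimate is proved in Section \ref{s:lower}. It plays no part in
the implication (3)$\Rightarrow$(4), nor in Theorem \ref{thm:viscosity}.

\begin{proposition}[Lower bound]\label{prop:lower}
Let $\gamma$ be a hyperbolic motion of energy $h$. There are $K>0$ and $t_1>0$
such that, for all $s>t\geq t_1$ and all $w\in E^N$,
\begin{equation}\label{eq:lower}
\phi_h(\gamma(t)+w,\gamma(s))\;\geq\;
\ell(s)-\ell(t)-\inner{\dot\gamma(t)}{w}-K\,\frac{\norm{w}^2}{t^2}.
\end{equation}
\end{proposition}

When $\gamma$ is a ray, we can subtract $\ell(s)$ and let $s\to+\infty$. This
gives, for all $t\geq t_1$ and $w\in E^N$,
\begin{equation}\label{eq:paraboloid}
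b_\gamma(\gamma(t)+w)\;\geq\;
-\ell(t)-\inner{\dot\gamma(t)}{w}-K\,\frac{\norm{w}^2}{t^2}.
\end{equation}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:busemann}]
Write $b_i$ and $\ell_i$ for the functions associated with $\gamma_i$. We will
use that $\sup U\to0$ on any segment whose two ends are of the form $ta+o(t)$
with $a\in\Omega$. This holds because $U(x)=U(x/t)/t$.

\smallskip
\emph{Equivalence of (1), (2) and (3).}
Both distances are bounded on compact time intervals, so only large $t$
matters. The lower bound in \eqref{eq:segment} gives (2)$\Rightarrow$(1), and
dividing by $t$ gives (1)$\Rightarrow$(3). If (3) holds, then (1) follows from
Lemma \ref{lem:asymp}, and (2) follows from (1) and the upper bound in
\eqref{eq:segment} with $s=1$.

\smallskip
\emph{(3) implies (4).}
Let $a=a_1=a_2$ and $c=\lim\,(\gamma_2(t)-\gamma_1(t))$. Fix $s>0$. The cost
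of exchanging the rays between the times $t$ and $t+s$ is
\[
D(t)=\phi_h(\gamma_1(t),\gamma_2(t+s))+\phi_h(\gamma_2(t),\gamma_1(t+s))
-\sum_{i=1,2}\big(\ell_i(t+s)-\ell_i(t)\big).
\]
By \eqref{eq:shift}, the vectors $\gamma_2(t+s)-\gamma_1(t)$ and
$\gamma_1(t+s)-\gamma_2(t)$ tend to $sa+c$ and $sa-c$, and the last sum tends
to $4hs$. So \eqref{eq:segment} and the parallelogram law give
\[
\limsup_{t\to+\infty}D(t)\;\leq\;
\frac{\norm{sa+c}^2+\norm{sa-c}^2}{2s}+2hs-4hs\;=\;\frac{\norm{c}^2}{s}.
\]
Take any $x,y\in E^N$. By \eqref{eq:busemann} and the triangle inequality,
\begin{align*}
b_2(x)&\leq\phi_h(x,\gamma_1(t))+\phi_h(\gamma_1(t),\gamma_2(t+s))-\ell_2(t+s),\\
b_1(y)&\leq\phi_h(y,\gamma_2(t))+\phi_h(\gamma_2(t),\gamma_1(t+s))-\ell_1(t+s).
\end{align*}
Adding these, we obtain
\[
b_2(x)+b_1(y)\leq\big(\phi_h(x,\gamma_1(t))-\ell_1(t)\big)
+\big(\phi_h(y,\gamma_2(t))-\ell_2(t)\big)+D(t).
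\]
Let $t\to+\infty$ and then $s\to+\infty$. We find
$b_2(x)+b_1(y)\leq b_1(x)+b_2(y)$, that is,
$(b_2-b_1)(x)\leq(b_2-b_1)(y)$. Since $x$ and $y$ are arbitrary, $b_2-b_1$ is
constant.

\smallskip
\emph{(4) implies (3).}
Apply \eqref{eq:paraboloid} to $\gamma_2$, with
$w=\gamma_1(t)-\gamma_2(t)=t(a_1-a_2)+o(t)$. The quadratic term is bounded, so
\[
b_2(\gamma_1(t))\geq-2ht-t\inner{a_2}{a_1-a_2}+o(t)=-t\inner{a_1}{a_2}+o(t).
\]
On the other hand $b_1(\gamma_1(t))=-\ell_1(t)=-2ht+o(t)$. As
$\norm{a_1}^2=\norm{a_2}^2=2h$,
\[
(b_2-b_1)(\gamma_1(t))\;\geq\;\frac t2\,\norm{a_1-a_2}^2+o(t).
\]
If the left side is constant, then $a_1=a_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:viscosity}]
Given $x\in E^N$, reverse a calibrating curve ending at $x$. The resulting
curve $\gamma$ satisfies $\gamma(0)=x$ and $u(\gamma(t))=u(x)-\ell(t)$. By
domination $\ell(t)\leq\phi_h(x,\gamma(t))$, so $\gamma$ is a hyperbolic
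geodesic ray with limit shape $a$. For any $y$, domination also gives
\[
u(y)-u(x)\leq\phi_h(y,\gamma(t))-\ell(t).
\]
The right side tends to $b_\gamma(y)=b_\gamma(y)-b_\gamma(x)$, which equals
$b_a(y)-b_a(x)$ by Theorem \ref{thm:busemann}. Thus
$(u-b_a)(y)\leq(u-b_a)(x)$ for all $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Take $t_1>t_0$ as in Proposition \ref{prop:lower}. The case $w=0$ of
\eqref{eq:lower} says that $\gamma|_{[t_1,+\infty)}$ is a ray. Its Busemann
function is $b_a$ up to a constant. Fix $t\geq t_1$, and let $F(w)$ be the
action $\calA_{L+h}$ of the curve
\[
\tau\mapsto\gamma(\tau)+(t+1-\tau)\,w,\qquad\tau\in[t,t+1],
\]
which joins $\gamma(t)+w$ to $\gamma(t+1)$. The function $F$ is smooth near
$w=0$, and by Newton's equation
\[
d_0F(w)=\int_t^{t+1}\frac{d}{d\tau}
\Big((t+1-\tau)\inner{\dot\gamma(\tau)}{w}\Big)\,d\tau
=-\inner{\dot\gamma(t)}{w}.
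\]
We have $b_a(\gamma(t)+w)\leq F(w)+b_a(\gamma(t+1))$, with equality at $w=0$.
Therefore
\begin{equation}\label{eq:upper}
b_a(\gamma(t)+w)-b_a(\gamma(t))\leq-\inner{\dot\gamma(t)}{w}+o(\norm{w})
\qquad\text{as }w\to0.
\end{equation}
By \eqref{eq:paraboloid}, the left side is at least
$-\inner{\dot\gamma(t)}{w}-K\norm{w}^2/t^2$. Hence $b_a$ is differentiable at
$\gamma(t)$, with gradient $-\dot\gamma(t)$.
\end{proof}

\subsection{Corollaries of the main theorems}

The first corollary answers a question left open in a remark of
\cite[Section 3]{MV24}.

\begin{corollary}
Every $u\in\calS_a$ is equal, with no additive constant, to the Busemann
function of a hyperbolic geodesic ray with limit shape $a$.
\end{corollary}

\begin{proof}
Let $\gamma$ be a reversed calibrating curve of $u$. By Theorem
\ref{thm:viscosity}, $u-b_\gamma$ is constant. We have
$b_\gamma(\gamma(t))=-2ht+o(t)$, while \eqref{eq:paraboloid} with
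$w=-2\gamma(t)$ gives $b_\gamma(-\gamma(t))\geq2ht+o(t)$. So the continuous
function $u$ takes both signs, and it vanishes at some point $p$. If $\gamma'$
is a reversed calibrating curve starting at $p$, then $u-b_{\gamma'}$ is
constant and vanishes at $p$.
\end{proof}

The next one is due to Maderna and Venturelli, and as in \cite{MV24} it
follows from Rademacher's theorem.

\begin{corollary}[Generic uniqueness of rays]
Let $a\in\Omega$. For almost every $x\in E^N$, at most one hyperbolic geodesic
ray with limit shape $a$ starts at $x$ at time $0$.
\end{corollary}

\begin{proof}
Taking $s=\norm{y-x}$ in \eqref{eq:segment} shows that $b_a$ is locally
Lipschitz on $\Omega$. It is therefore differentiable at almost every $x$. The
proof of \eqref{eq:upper} applies to any ray with limit shape $a$, at any time
at which it lies in $\Omega$. So if such a ray starts at a point $x\in\Omega$
where $b_a$ is differentiable, its initial velocity is $-\nabla b_a(x)$, and
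this determines it.
\end{proof}

\section{Proof of the lower bound}\label{s:lower}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
The convex function $\rho\mapsto\rho^{-1/2}$ lies above its tangent line at
$\rho=|p|^2$. Evaluating at $\rho=|p+q|^2$ we get, for all $p,q\in E$ with
$p\neq0$,
\[
\frac1{|p+q|}\;\geq\;\frac1{|p|}-\frac{\inner{p}{q}_E}{|p|^3}
-\frac{|q|^2}{2|p|^3}.
\]
We multiply by $m_im_j$ and sum over the pairs of bodies. Since the mutual
distances along $\gamma$ grow linearly, there are $K,t_1>0$ such that, for all
$\tau\geq t_1$ and all $\xi\in E^N$,
\begin{equation}\label{eq:convex}
U(\gamma(\tau)+\xi)\;\geq\;U(\gamma(\tau))
+\inner{\nabla U(\gamma(\tau))}{\xi}-K\,\frac{\norm{\xi}^2}{\tau^3}.
\end{equation}
We increase $t_1$, if necessary, so that $t_1\geq4K$.

Let $s>t\geq t_1$, and let $\eta$ be a curve of finite action from
$\gamma(t)+w$ to $\gamma(s)$. After a translation of time it is defined on an
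interval $[t,T]$. Put $\theta=s-T$, and continue $\eta$ along $\gamma$ by
setting $\eta(\tau)=\gamma(\tau+\theta)$ for $\tau\geq T$. Let
$\xi=\eta-\gamma$, so that $\xi(t)=w$. By \eqref{eq:convex} and Newton's
equation, for almost every $\tau\geq t$,
\begin{equation}\label{eq:pointwise}
L(\eta,\dot\eta)-L(\gamma,\dot\gamma)\;\geq\;
\frac{d}{d\tau}\inner{\dot\gamma}{\xi}+\frac12\norm{\dot\xi}^2
-K\,\frac{\norm{\xi}^2}{\tau^3}.
\end{equation}
Take $M>T$ and let $Q=\int_t^M\norm{\dot\xi}^2\,d\tau<+\infty$. The
Cauchy-Schwarz inequality gives $\norm{\xi(\tau)}^2\leq2\norm{w}^2+2\tau Q$ on
$[t,M]$. Since $t\geq4K$, it follows that
\[
K\int_t^M\frac{\norm{\xi}^2}{\tau^3}\,d\tau
\;\leq\;K\,\frac{\norm{w}^2}{t^2}+\frac{2K}{t}\,Q
\;\leq\;K\,\frac{\norm{w}^2}{t^2}+\frac Q2 .
\]
Integrating \eqref{eq:pointwise} over $[t,M]$, we therefore obtain
\begin{multline*}
\calA_{L+h}(\eta|_{[t,T]})+\big(\ell(M+\theta)-\ell(s)\big)
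-\big(\ell(M)-\ell(t)\big)\\
\geq\;\inner{\dot\gamma(M)}{\gamma(M+\theta)-\gamma(M)}
-\inner{\dot\gamma(t)}{w}-K\,\frac{\norm{w}^2}{t^2}.
\end{multline*}
Now let $M\to+\infty$. By \eqref{eq:shift}, the difference
$\ell(M+\theta)-\ell(M)$ tends to $2h\theta$, and the first term on the right
tends to $\inner{a}{\theta a}=2h\theta$. These two limits cancel, leaving
\[
\calA_{L+h}(\eta|_{[t,T]})\;\geq\;
\ell(s)-\ell(t)-\inner{\dot\gamma(t)}{w}-K\,\frac{\norm{w}^2}{t^2}.
\]
Taking the infimum over $\eta$ gives \eqref{eq:lower}.
\end{proof}

\end{document}
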